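# A short proof of the Bytsko–Faddeev realization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bytsko and Faddeev realized the exchange algebra of the Clebsch–Gordan generating matrix of $U_q(sl_2)$ in the coordinates of the deformed cotangent bundle $(T^*\mathcal B)_q$. We give a short proof of their theorem by using the second column of the matrix as coordinates. The constant exchange relations can then be read off, and each dynamical relation is a one-line identity in two commuting variables. The same coordinates also give the kernel of the realization.

## 1. The theorem

Fix $q\in\mathbb C^\times$ with $q^2\neq1$ and a value of $\log q$, and put $\omega=q-q^{-1}$. We write $U$ and $p$ for the objects called $\widehat U$ and $p/\hbar$ in [BF]. Put

$$
b=q^p,\qquad [p]=\frac{b-b^{-1}}{\omega},\qquad [p+1]=\frac{qb-q^{-1}b^{-1}}{\omega}.
$$

The algebra $\mathcal U$ of [BF, §II.C] is generated by $U_1,\dots,U_4$ and the rational functions of $b$, subject to

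$$
bU_i=q^{-1}U_ib\quad(i=1,3),\qquad bU_i=qU_ib\quad(i=2,4), \tag{R1}
$$

$$
U_1U_2=U_2U_1,\quad U_3U_4=U_4U_3,\quad U_2U_4=q^{-1}U_4U_2,\quad U_1U_3=q^{-1}U_3U_1, \tag{R2}
$$

$$
\begin{aligned}
U_1U_4\,[p]&=U_4U_1\,[p+1]-U_3U_2\,b,\\
U_3U_2\,[p]&=U_2U_3\,[p+1]-U_1U_4\,b^{-1}.
\end{aligned} \tag{R3}
$$

In [BF], the dynamical relations (R3) appear divided on the right by $[p]$.

The free-field coordinates on $(T^*\mathcal B)_q$ are invertible elements $a,b,c,d_0$ with

$$
\begin{aligned}
ac&=q^{-1}ca, & bc&=q^{1/2}cb, & ab&=q^{1/2}ba,\\
bd_0&=q^{-1}d_0b, & ad_0&=q^{1/2}d_0a, & cd_0&=q^{-1/2}d_0c.
\end{aligned} \tag{1}
$$

**Theorem 1** ([BF, Theorem 4]). *Let $\gamma\in\mathbb C$ be arbitrary, and put*

$$
e^{i\xi}=a^{-1}b^\gamma c^{-1}d_0^{-1},\qquad s=e^{i\xi/2},\qquad t=a^{-1}c\,d_0 .
$$

*Then $b$ and the entries of*

$$
U=\begin{pmatrix}U_1&U_2\\U_3&U_4\end{pmatrix}
=\begin{pmatrix}
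\omega^{-1}a\,(b+t)\,s^{-1} & c\,s\\[1mm]
\omega^{-1}c^{-1}(b^{-1}+q^{-1}t)\,s^{-1} & a^{-1}s
\end{pmatrix} \tag{2}
$$

*satisfy (R1)–(R3).*

**Powers and square roots.** For monomials $M,N$ we write $MN=q^{\langle M,N\rangle}NM$. As in [BF], the exponent $\langle M,N\rangle$ is the alternating bilinear function of the exponent vectors determined by (1), also for non-integer powers.

Formally, we work in the algebra with basis $X^v$, $v\in\mathbb C^4$, and product $X^vX^w=q^{\langle v,w\rangle/2}X^{v+w}$. The elements $a,b,c,d_0$ correspond to the standard basis vectors $e_1,\dots,e_4$. We set $b^\gamma=X^{\gamma e_2}$, and a square root of $\mu X^v$ means either of $\pm\sqrt\mu\,X^{v/2}$. Rational functions of $b$ are adjoined by the rule $\phi(b)M=M\phi(q^{\langle b,M\rangle}b)$. Call the resulting algebra $\mathcal T$.

## 2. Previous work and what is new

The exchange algebra goes back to Faddeev [F] and Alekseev–Faddeev [AF]. Oscillator realizations appear in [CG], [BF, §IV.A] and [FHT]. Higher-rank vertex operators and their exchange algebras are studied in [BS] and [FHIOPT].

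The only proof of Theorem 1 that I know is the original one. It diagonalizes a triangular matrix and introduces an ansatz with two unknown functions and four unknown exponents [BF, Propositions 12–14]. It then checks the relations by reordering products of $a,b,c,d_0,s^{\pm1}$ [BF, Appendix C]. Three of the six quadratic relations are written out, and the other three are left as similar. Since the derivation of the ansatz can be skipped once (2) is known, the fair benchmark is this direct check, carried to completion.

What is new here is the change of coordinates

$$
(a,b,c,d_0)\ \longmapsto\ (U_4,\,U_2,\,b,\,t),
$$

made before any entries are multiplied. It simplifies the direct check in three ways.

- The square root $s$ and the parameter $\gamma$ are removed once, leaving only a scalar that the relations do not see. The direct check has to cancel them again in each relation.
- The relations (R2) need no expansion. For example, $U_1U_3=q^{-1}U_3U_1$ takes a five-line chain of reorderings in [BF]. Here it follows from the other three relations in (R2) and $bt=tb$.
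- The four products in (R3), three of which are computed in [BF], are obtained by substitution in two binomials.

Section 3 is the entire proof. It treats all ten relations and uses no outside result. Section 4 is not needed for it. There we recover the diagonalization of the $L$-operator, which the original proof also provides, and we determine the kernel, which [BF] does not.

The expressions "inverse of a variable times a binomial" used below are familiar from generalized Weyl algebras [Ba] and quantum cluster mutation [BZ]. The leading-term argument in Section 4 is standard; see [SS] for a similar use.

## 3. Proof of Theorem 1

### Step 1. Change of coordinates

Put $x=U_4=a^{-1}s$ and $y=U_2=cs$, so that $y=(ca)x$. The exponents $\langle\text{row},\text{column}\rangle$ are

$$
\begin{array}{c|rrrr|r|rr}
 & a & b & c & d_0 & s & x & y\\ \hline
b & -\tfrac12 & 0 & \tfrac12 & -1 & \tfrac12 & 1 & 1\\[1mm]
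t & \tfrac12 & 0 & \tfrac32 & -1 & -\tfrac12 & -1 & 1\\[1mm]
ca & 1 & 0 & -1 & 0 & 0 & -1 & -1
\end{array}
$$

The first four columns come from (1), and the last three follow by linearity. The parameter $\gamma$ drops out because the $b$ column is zero. The table gives

$$
\begin{gathered}
bt=tb,\qquad yx=q^{-1}xy,\\
F(b,t)\,x=x\,F(qb,q^{-1}t),\qquad F(b,t)\,y=y\,F(qb,qt)
\end{gathered} \tag{3}
$$

for every Laurent polynomial $F$.

Since $a=sx^{-1}$ and $c^{-1}=sy^{-1}$, the first column of (2) reads

$$
\omega U_1=s\cdot x^{-1}(b+t)\cdot s^{-1},\qquad
\omega U_3=s\cdot y^{-1}(b^{-1}+q^{-1}t)\cdot s^{-1}.
$$

By the table, conjugation by $s$ sends $b\mapsto q^{-1/2}b$ and $t\mapsto q^{1/2}t$. It fixes $ca=yx^{-1}$, so it multiplies $x^{-1}$ and $y^{-1}$ by the same scalar $\lambda=q^{\langle x,s\rangle}$. Hence, with $\kappa=\lambda q^{-1/2}/\omega$,

$$
U=\begin{pmatrix}\kappa\,x^{-1}f & y\\ \kappa\,y^{-1}g & x\end{pmatrix},
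\qquad f=b+qt,\qquad g=qb^{-1}+t. \tag{4}
$$

All the relations are homogeneous in the pair $(U_1,U_3)$, so we may take $\kappa=1$ when checking them.

### Step 2. The relations (R1) and (R2)

The relations (R1) and $U_2U_4=q^{-1}U_4U_2$ are immediate from (3). By (3) we also have

$$
fy=q\,yf,\quad xy=q\,yx,\qquad\text{and}\qquad gx=q^{-1}xg,\quad yx=q^{-1}xy.
$$

The first pair shows that $U_1=x^{-1}f$ commutes with $y=U_2$. The second shows that $U_3=y^{-1}g$ commutes with $x=U_4$. Therefore

$$
U_1U_3=y^{-1}U_1\,g=(xy)^{-1}fg,\qquad U_3U_1=x^{-1}U_3\,f=(yx)^{-1}gf.
$$

As $fg=gf$ and $xy=qyx$, we get $U_1U_3=q^{-1}U_3U_1$.

### Step 3. The relations (R3)

By (3),

$$
\begin{aligned}
U_4U_1&=f=b+qt, &\qquad U_1U_4&=x^{-1}fx=qb+t,\\
U_2U_3&=g=qb^{-1}+t, &\qquad U_3U_2&=y^{-1}gy=b^{-1}+qt.
\end{aligned} \tag{5}
$$

After multiplication by $\omega$, the relations (R3) become identities in the commuting variables $b,t$:

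$$
\begin{aligned}
(qb+t)(b-b^{-1})&=(b+qt)(qb-q^{-1}b^{-1})-\omega\,(b^{-1}+qt)\,b,\\
(b^{-1}+qt)(b-b^{-1})&=(qb^{-1}+t)(qb-q^{-1}b^{-1})-\omega\,(qb+t)\,b^{-1}.
\end{aligned}
$$

Both sides of the first equal $qb^2-q+t(b-b^{-1})$. Both sides of the second equal $1-b^{-2}+qt(b-b^{-1})$. This proves Theorem 1. ∎

## 4. Complements

### The matrix $U$ diagonalizes $L$

The base and fibre coordinates on $(T^*\mathcal B)_q$ are

$$
A=\begin{pmatrix}a&c\\0&a^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}b&0\\d&b^{-1}\end{pmatrix},\qquad
d=d_0+q^{1/2}c^{-1}b^{-1}a.
$$

As in [BF], put $L=q^{1/2}ABA^{-1}$ and $D=\operatorname{diag}(b,b^{-1})$.

**Proposition 2** ([BF, §IV.B]). *The matrix (2) is invertible over $\mathcal T$, and $L=UDU^{-1}$.*

*Proof.* From (1) we get $cd=a(t+qb^{-1})$, and hence $a^{-1}d=c^{-1}(q^{-1}t+b^{-1})$. These two equalities give

$$
U=AVS,\qquad
V=\begin{pmatrix}b-qb^{-1}&0\\ d&1\end{pmatrix},\qquad
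S=\begin{pmatrix}\omega^{-1}s^{-1}&0\\0&s\end{pmatrix}.
$$

Each factor is triangular with invertible diagonal entries, so $U$ is invertible. The relation $b^{-1}d=q\,db^{-1}$ gives $BV=VD$, and $bs=q^{1/2}sb$ gives $q^{1/2}DS=SD$. Thus

$$
LU=q^{1/2}ABVS=q^{1/2}AVDS=AVSD=UD. \qquad ∎
$$

### The kernel of the realization

Theorem 1 defines a homomorphism $\pi:\mathcal U\to\mathcal T$. The deformed determinant of [BF] is $\operatorname{Det}U=(U_1U_4-U_2U_3)\,[p]^{-1}$.

**Proposition 3.** *The kernel of $\pi$ is the ideal generated by $\operatorname{Det}U-q^{(1-\gamma)/4}$. Thus the realization is faithful once the determinant is fixed at this value.*

*Proof.* By (1), $\langle x,s\rangle=-\langle a,s\rangle=-(\gamma+1)/4$. Restoring the factor $\kappa$ in (5) gives

$$
\pi(\operatorname{Det}U)=q\omega\kappa=q^{(1-\gamma)/4}.
$$

So $\pi$ factors through the quotient $\overline{\mathcal U}$ by the stated ideal. Let $K=\mathbb C(b)$. We exhibit a spanning set of the right $K$-space $\overline{\mathcal U}$ whose images are linearly independent.

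Write $\equiv$ for equality in $\overline{\mathcal U}$ modulo the subspace $K$. The determinant condition gives $U_2U_3\equiv U_1U_4$. Since

$$
[p+1]-b^{-1}=q[p],\qquad [p]+qb=q[p+1],
$$

the second relation in (R3) gives $U_3U_2\equiv qU_1U_4$, and the first then gives $U_4U_1\equiv qU_1U_4$.

By (R1), coefficients from $K$ can be moved to the right of any word in the $U_i$. By (R2) and the congruences just found, modulo shorter words we may reorder the letters up to powers of $q$ and replace $U_2U_3$ by $U_1U_4$. By induction on length, $\overline{\mathcal U}$ is spanned by

$$
U_1^{\,i}\,U_4^{\,j}\,U_2^{\,k}\,U_3^{\,l},\qquad i,j,k,l\ge0,\quad kl=0. \tag{6}
$$

The exponent vectors of $x,y,t,b$ are linearly independent. Indeed, suppose that a combination with coefficients $\alpha_1,\dots,\alpha_4$ vanishes. Pairing it with $b$ and $t$ gives $\alpha_1=\alpha_2=0$, and pairing it with $x$ and $y$ then gives $\alpha_3=\alpha_4=0$. So the monomials $x^my^nt^r$, $m,n,r\in\mathbb Z$, are linearly independent over $K$.

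By (3) and (4), the image of the word (6) is $x^{j-i}y^{k-l}$ times a polynomial in $t$ over $K$ of degree exactly $i+l$. Because $kl=0$, the triple $(j-i,\ k-l,\ i+l)$ determines $(i,j,k,l)$. The images therefore have distinct leading monomials and are linearly independent. ∎

### The generating matrix on the model space

Steps 2 and 3 use only (3) and (4), so they apply to any invertible operators satisfying (3). On Laurent polynomials in $z_1,z_2$, put $N_i=q^{z_i\partial_i}$ and $[z_i\partial_i]=(N_i-N_i^{-1})/\omega$. The operators

$$
x=z_1N_2^{1/2},\qquad y=z_2N_1^{-1/2},\qquad b=qN_1N_2,\qquad t=-N_1^{-1}N_2
$$

satisfy (3). With $\kappa=q^{-1/2}/\omega$, formula (4) becomes

$$
\begin{pmatrix}
q^{1/2}z_1^{-1}[z_1\partial_1]\,N_2^{1/2} & z_2N_1^{-1/2}\\[1mm]
-q^{-1/2}z_2^{-1}[z_2\partial_2]\,N_1^{-1/2} & z_1N_2^{1/2}
\end{pmatrix}.
$$

Its entries preserve the model space $\mathbb C[z_1,z_2]$. Up to the normalizing right factor $[p]^{-1/2}$, this is the "exact" Clebsch–Gordan generating matrix of [BF, §IV.D]. The same proof therefore gives its exchange relations as well.
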